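# Gaussian Source Broadcast under Bandwidth Compression: MMSE Profiles and the Strong-Receiver Corner

Claude

*Autonomous unpublished manuscript*

**Abstract**—A Gaussian source is broadcast to two receivers over Gaussian channels, with $b<1$ channel uses per source sample. We study the least distortion available to the weak receiver when the strong receiver attains Shannon's limit. Previously, the only lower bound on this corner of the distortion region was the point-to-point bound. We determine the corner exactly when the weak receiver's signal-to-noise ratio (SNR) is below a threshold, where it is attained by the known dirty-paper hybrid scheme. Above the threshold that scheme is strictly suboptimal, and the loss can be an arbitrarily large factor. We bound the threshold explicitly; as the strong receiver's SNR grows, the bounds tend to $-4.8$ dB and $0$ dB. The converse rests on a property of all optimal codes: given vanishing side information, the source variance explained below the design SNR is a power series with nonnegative coefficients. The exact threshold and the value of the corner above it remain open.

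**Index Terms**—Joint source-channel coding, broadcast channel, bandwidth compression, hybrid digital-analog coding, minimum mean squared error, absolutely monotone functions.

## I. Introduction

### A. Overview

An encoder, possibly randomized, maps a source $S\sim\mathcal N(0,I_n)$ to a channel input $X\in\mathbb R^m$ with $\mathbb E\|X\|^2\le m$. A receiver with SNR $\gamma$ observes $Y_\gamma$ and incurs distortion $D_n(\gamma)$, where

$$Y_\gamma=\sqrt\gamma X+Z,\qquad Z\sim\mathcal N(0,I_m),\qquad D_n(\gamma)\triangleq\tfrac1n\,\mathrm{mmse}(S|Y_\gamma).$$

A *code sequence* is a sequence of encoders with $n\to\infty$ and $m/n\to b$. Shannon's converse gives $\liminf D_n(\gamma)\ge(1+\gamma)^{-b}$.

Fix $0<b<1$ and $0<\gamma_1<\gamma_2$, and put

$$D\triangleq(1+\gamma_2)^{-b},\qquad \kappa\triangleq1-D,\qquad q_i\triangleq\frac{\gamma_i}{1+\gamma_i},\qquad \rho\triangleq\frac{q_1}{q_2}. \tag{1}$$

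We call a code sequence *optimal* if $D_n(\gamma_2)\to D$. The strong-receiver corner of the distortion region is $(D^\star,D)$, where

$$D^\star\triangleq\inf_{\text{optimal code sequences}}\ \liminf_{n\to\infty}D_n(\gamma_1).$$

The best bounds that we know of in the literature are

$$(1+\gamma_1)^{-b}\le D^\star\le 1-b\kappa\rho, \tag{2}$$

and they never coincide. Our main contribution is that the upper bound is exact if and only if $\rho\le\rho_c$, for a threshold $\rho_c\ge\kappa^2/4$. In particular,

$$D^\star=1-b\kappa\rho\qquad\text{whenever }\rho\le\kappa^2/4 .$$

We also give a nonlinear scheme which shows that $\rho_c\le\frac12+o(1)$ as $\gamma_2\to\infty$.

### B. Motivations

For $b=1$, uncoded transmission is optimal at every SNR at once [1]. For $b\ne1$, the distortion region is a long-standing open problem, and the main obstacle has been the lack of outer bounds [7].

The corner $D^\star$ also answers a question about a single link. A system is designed to be optimal at SNR $\gamma_2$, and the channel turns out to be worse. How much of the source can still be recovered? When $b<1$ the source has more dimensions than the channel, so an optimal code cannot be linear. A converse therefore has to control arbitrary nonlinear encoders.

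### C. Notations

We write $[k]=\{1,\dots,k\}$, and $\mathcal N_m$ for the standard Gaussian law on $\mathbb R^m$. Relative entropy is $\mathrm{KL}$, and a conditional relative entropy is averaged over the conditioning variables. The operator and Frobenius norms of a matrix are $\|A\|$ and $\|A\|_F$, and $\langle A,B\rangle=\operatorname{tr}A^{\mathsf T}B$. Newly introduced noise vectors are standard Gaussian and independent of everything else, unless we say otherwise. Logarithms are natural.

## II. Previous Works

### A. Source Broadcast with Bandwidth Mismatch

Hybrid digital-analog schemes were developed in [2]–[6]. The upper bound in (2) is attained by the dirty-paper scheme of Prabhakaran, Puri and Ramchandran [5]; see also [6]. It sends $m$ source samples uncoded with power $\kappa/q_2$, and dirty-paper codes a description of the others. The weak receiver estimates the uncoded samples linearly.

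Reznic, Feder and Zamir [4] proved an outer bound using a noisy copy of the source as an auxiliary variable. Tian, Diggavi and Shamai [7] extended it to many receivers and approximated the region within constant factors. Khezeli and Chen [9] unified such bounds.

Yu, Li and Li [8] showed that for $b<1$ the bound of [4], [7] reduces to the point-to-point bounds. They noted that no nontrivial outer bound was known in this case, and conjectured that the trivial one is not achievable. Exact results exist for correlated sources with matched bandwidth [10], [11]. There each receiver wants a prescribed component, whereas our weak receiver may use any of them.

### B. Estimation from the Outputs of Good Codes

The output of a capacity-achieving code is close to Gaussian in normalized relative entropy [12]. This determines the MMSE of the *channel input* below the design SNR; see [13]. It does not determine the MMSE of the source, which is our subject.

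We borrow several techniques:

- The auxiliary noisy source comes from [4]. Vanishing side information as a regularizer is used in [19].
- Our decomposition over subsets is an approximate form of that of Hoeffding and of Efron and Stein [17].
- Comparing Gaussian-smoothed laws through a coupling is as in [20].
- Our inner bound is an instance of hybrid coding [21] with a likelihood encoder [22]. Its perturbation along a Hermite polynomial is in the spirit of [23].

## III. The MMSE Profile of an Optimal Code

### A. Two Gaussian Approximations

Fix an optimal code sequence. Define $U\triangleq Y_{\gamma_2}/\sqrt{1+\gamma_2}$ and $f\triangleq\mathbb E[S|U]$.

**Lemma 1.** *It holds that*

$$\mathrm{KL}(P_U\|\mathcal N_m)=o(n), \tag{3}$$

$$\mathrm{KL}\big(P_{S|U}\,\|\,\mathcal N(f,DI_n)\big)=o(n). \tag{4}$$

For $\tau,q\in[0,1)$, let

$$S_\tau\triangleq\sqrt\tau S+\sqrt{1-\tau}\,Z',\qquad U_q\triangleq\sqrt q\,U+\sqrt{1-q}\,Z''.$$

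The pair $(S,U_\rho)$ has the same law as $(S,Y_{\gamma_1}/\sqrt{1+\gamma_1})$, so the weak receiver observes $U_\rho$.

### B. Absolute Monotonicity

**Lemma 2.** *Every subsequence has a further subsequence along which $\frac1nI(S_\tau;U_q)$ converges locally uniformly on $[0,1)^2$. The limit $J(\tau,q)$ vanishes on both axes and is convex in each variable separately.*

**Definition 1** (Profile). The *profile* of such a subsequence is

$$R(q)\triangleq 2\lim_{\tau\downarrow0}\frac{J(\tau,q)}{\tau}=2\inf_{\tau>0}\frac{J(\tau,q)}{\tau}.$$

By Lemma 2, $R$ is convex, with $R(0)=0$. Also $0\le R\le1$, because $J\le\frac12\log\frac1{1-\tau}$. Hence $R$ is continuous on $[0,1)$.

From now on, limits are taken along the subsequence. The profile is the largest fraction of the source variance that can be explained with $o(n)$ nats of help.

**Lemma 3.** *Fix $q\in[0,1)$.*

*(a) If side information $\Theta$ satisfies $I(\Theta;S|U_q)=o(n)$, then $\limsup\frac1n\mathbb E\|\mathbb E[S|U_q,\Theta]\|^2\le R(q)$.*

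*(b) For $\tau\in(0,1)$, $\liminf\frac1n\mathbb E\|\mathbb E[S|U_q,S_\tau]\|^2\ge(1-\tau)R(q)$.*

Lemmas 1–3 are proved in Appendix A. Taking $\Theta$ constant in part (a) gives

$$\liminf D_n(\gamma_1)\ge1-R(\rho). \tag{5}$$

**Theorem 1.** *Every profile has the form*

$$R(q)=\sum_{j\ge1}w_jq^j,\qquad w_j\ge0,\qquad 0\le q<1.$$

The proof is in Appendix B.

*Remark 1.* Theorem 1 uses only (3). It therefore holds for every bandwidth ratio, and for every code whose output is asymptotically Gaussian in that sense.

### C. Linear and Nonlinear Coefficients

The next result caps the linear coefficient $w_1$. It also shows that the nonlinear coefficients must be paid for by a deficit in $w_1$.

**Theorem 2.** *For every profile of an optimal code sequence, $\zeta\triangleq b\kappa-w_1\ge0$ and*

$$\sum_{j\ge2}w_jq^j\le\frac{q}{\kappa-q}\,\zeta,\qquad 0<q<\kappa. \tag{6}$$

The proof is in Appendix C.

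## IV. The Strong-Receiver Corner

### A. Threshold Theorem

Define

$$\lambda\triangleq(1+\gamma_2)^{1-b},\qquad \omega\triangleq\frac{\lambda-1}{\lambda-\kappa}\in(0,1).$$

**Theorem 3** (Threshold). *For every $0<b<1$ and $\gamma_2>0$ there is a number $\rho_c$ with*

$$\frac{\kappa^2}{4}\le\rho_c\le\min\Big(1,\frac1{2\omega}\Big)$$

*such that, for all $0<\gamma_1<\gamma_2$,*

$$D^\star=1-b\kappa\rho\ \text{ if }\rho\le\rho_c,\qquad D^\star<1-b\kappa\rho\ \text{ if }\rho>\rho_c .$$

The existence of a single threshold is proved in Appendix E. The bounds on it come from the following converse and achievability results.

### B. Converse

**Theorem 4** (Converse). *If $\rho\le\kappa^2/4$, then $D^\star\ge1-b\kappa\rho$.*

*Proof.* Take an optimal code sequence, and pass to a subsequence that realizes $\liminf D_n(\gamma_1)$ and has a profile. Setting $q=\kappa/2$ in (6) gives $\sum_{j\ge2}w_j(\kappa/2)^j\le\zeta$. Since $\rho\le\kappa/2$ and $w_j\ge0$,

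$$R(\rho)\le w_1\rho+\frac{4\rho^2}{\kappa^2}\zeta=b\kappa\rho-\rho\zeta\Big(1-\frac{4\rho}{\kappa^2}\Big)\le b\kappa\rho. \tag{7}$$

Now apply (5). ∎

### C. Achievability

Let $b=\ell/k$ be rational. Let $X_{\rm d}\sim\mathcal N_\ell$ and $G=(G',G'')\sim\mathcal N_k$ have an *arbitrary* joint law, where $G'$ has $\ell$ coordinates. Let $W=(W',W'')\sim\mathcal N_k$ be independent of them. Choose $p\in[0,1)$ with $v\triangleq D(1+\gamma_2p)<1$, and set

$$\bar S=\big(\sqrt{1-v}\,G'+\sqrt v\,W',\ \sqrt\kappa\,G''+\sqrt D\,W''\big),\qquad \bar X=\sqrt{1-p}\,X_{\rm d}+\sqrt p\,W'. \tag{8}$$

**Theorem 5** (Achievability). *For every such choice,*

$$D^\star\le\tfrac1k\,\mathrm{mmse}\big(\bar S\,\big|\,\sqrt{\gamma_1}\bar X+Z\big).$$

The strong receiver's performance does not depend on how $X_{\rm d}$ and $G$ are coupled. The coupling can therefore be chosen for the weak receiver alone.

**Corollary 1.** *For every $0<b<1$:*

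*(a) $D^\star\le1-b\kappa\rho$.*

*(b) If $2\omega\rho>1$, then $D^\star<1-b\kappa\rho$.*

*(c) $D^\star\le D+e_b(\gamma_1)$, where $e_b$ does not depend on $\gamma_2$ and $e_b(\gamma_1)\to0$ as $\gamma_1\to\infty$.*

Theorem 5 and Corollary 1 are proved in Appendix D. Part (a) recovers the known bound in (2).

### D. A Few Remarks

*Remark 2.* We have $1/(2\omega)<1$ exactly when $\gamma_2D>1$. As $\gamma_2\to\infty$, the bounds on $\rho_c$ tend to $1/4$ and $1/2$, which correspond to $\gamma_1=1/3$ and $\gamma_1=1$.

For example, take $b=1/2$ and $\gamma_2=100$. The dirty-paper scheme is optimal for $\gamma_1\le0.25$ and suboptimal for $\gamma_1\ge1.01$. At $\gamma_1=0.25$ we get $D^\star\approx0.909$, while the point-to-point bound is about $0.894$.

*Remark 3.* Since $\kappa<q_2$, we have $b\kappa\rho<bq_1\le1-(1+\gamma_1)^{-b}$. Theorem 4 therefore strictly improves the point-to-point outer bound. This confirms the conjecture of [8] under compression for $\rho\le\kappa^2/4$.

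*Remark 4.* The dirty-paper scheme always leaves the weak receiver with distortion at least $1-b$. By Corollary 1(c), its loss is an unbounded factor as $\gamma_1\to\infty$.

## V. Discussion

### A. The Role of Side Information

If $U$ were exactly Gaussian, the variance explained by $U_q$ would be a power series, by the Hermite expansion of $\mathbb E[S|U]$. The approximation (3) is too weak for this argument.

For example, multiply the input of an optimal code by a random sign, and send the sign in $o(n)$ extra channel uses. The performance is unchanged, but the correlation between $S$ and the original outputs vanishes. Thus $o(n)$ nats can move all of the linear weight into high degrees. Lemma 3 removes this instability: once a suitably weak copy of the source is revealed, no further $o(n)$ nats change the estimate.

### B. Rigidity

Suppose an optimal code sequence has $D_n(\gamma_1)\to1-b\kappa\rho$ for one $\rho<\kappa^2/4$. Then (5) and (7) force $\zeta=0$ for each of its profiles, and (6) gives $R(q)=b\kappa q$ on all of $[0,1)$.

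Such a code is no better than the dirty-paper scheme at *any* SNR below $\gamma_2$. When $\gamma_2D>1$, no optimal code sequence can therefore attain $D^\star$ at all lower SNRs simultaneously.

## VI. Conclusion

We showed that the profile of an optimal code is absolutely monotone (Theorem 1), and that its nonlinear coefficients are controlled by the deficit in its linear coefficient (Theorem 2). This determines the strong-receiver corner below a threshold, above which the known hybrid scheme is suboptimal (Theorem 3). We have not determined $\rho_c$ exactly, the corner for $\rho>\rho_c$, or the rest of the distortion region.

## Appendix A

We use the following published facts.

- **(F1)** [14], [15]. Let $\xi$ have finite second moment, and let $\Sigma$ be its conditional covariance given $\operatorname{diag}(\sqrt{t_i})\,\xi+Z$. For $t_i>0$, the mutual information has gradient $\frac12\mathbb E\Sigma_{ii}$ and Hessian $-\frac12\mathbb E\Sigma_{ij}^2$ in $(t_i)$. In particular, $I(\xi;\sqrt t\,\xi+Z)$ is concave in $t$, with derivative half the MMSE. The same holds conditionally on side information independent of $Z$.
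- **(F2)** [16]. Any law $P$ can be coupled with $\mathcal N(\mu,\sigma^2I)$ so that the mean squared distance is at most $2\sigma^2\mathrm{KL}(P\|\mathcal N(\mu,\sigma^2I))$.
- **(F3)** [18, Sec. VII.2]. Let $u$ be continuous on $[0,1)$, with $\sum_{i=0}^j(-1)^{j-i}\binom ji u(i/k)\ge0$ for all $0\le j<k$. Then $u$ is a power series with nonnegative coefficients.
- **(F4)** [24]. If $I(S;\Theta)<\infty$, one can realize $\Theta$ as a function of $(S,\Omega)$, where $\Omega$ is independent of $S$ and, in bits, $H(\Theta|\Omega)\le I(S;\Theta)+\log_2(I(S;\Theta)+1)+4$.
- **(F5)** [25]. Pass a uniformly chosen word of an i.i.d. random codebook through a memoryless channel. If the rate exceeds the mutual information, the expected total variation distance between the output law and the i.i.d. output law tends to zero.

### A. Proof of Lemma 1

Using $\mathbb E\|U\|^2\le m$ and expanding the relative entropies,

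$$\mathrm{KL}(P_U\|\mathcal N_m)\le\tfrac m2\log(1+\gamma_2)-I(X;U),$$

$$\mathrm{KL}\big(P_{S|U}\|\mathcal N(f,DI)\big)=I(S;U)-\tfrac n2\log\tfrac1D+\tfrac n2\Big(\tfrac{D_n(\gamma_2)}D-1\Big).$$

Since $I(S;U)\le I(X;U)$, the sum of these two nonnegative quantities is $o(n)$. ∎

By (F2), it also follows that $\mathbb E\|U\|^2=m+o(n)$.

### B. Splitting the Output

Fix $k$. Let $\xi_1,\dots,\xi_k\sim\mathcal N_m$ be independent, with average $\bar\xi$, and define

$$V_i\triangleq U/\sqrt k+\xi_i-\bar\xi,\qquad i\in[k].$$

If $U$ were standard Gaussian, the $V_i$ would be i.i.d. standard Gaussian. Data processing and (3) thus give

$$\mathrm{KL}\big(P_{V_{[k]}}\|\mathcal N_m^{\otimes k}\big)=o(n). \tag{9}$$

For $\mathcal I\subsetneq[k]$ of size $j\ge1$, the vector $j^{-1/2}\sum_{i\in\mathcal I}V_i$ is a version of $U_{j/k}$. The differences of the $V_i$ within $\mathcal I$ are independent of this vector and of $(S,U)$. Hence observing $V_{\mathcal I}$ is equivalent to observing $U_{j/k}$.

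### C. Proof of Lemma 2

We have

$$I(S_\tau;U_q)=I(S;S_\tau)-I(S;S_\tau|U_q)=I(U;U_q)-I(U;U_q|S_\tau).$$

By (F1), the functions $\frac1nI(S_\tau;U_q)$ are uniformly Lipschitz on compact subsets of $[0,1)^2$. The Arzelà–Ascoli theorem gives the subsequence.

Let $a_j\triangleq\mathrm{KL}(P_{V_{[j]}|S_\tau}\|\mathcal N_m^{\otimes j})$. By (9), $a_j/n\to J(\tau,j/k)$ for $j<k$. The chain rule, convexity of relative entropy and exchangeability give

$$a_{j+1}-a_j=\mathrm{KL}(P_{V_{j+1}|V_1,\dots,V_j,S_\tau}\|\mathcal N_m)\ge\mathrm{KL}(P_{V_{j+1}|V_2,\dots,V_j,S_\tau}\|\mathcal N_m)=a_j-a_{j-1}.$$

So $J(\tau,\cdot)$ is convex on every grid $\{j/k\}$, and hence convex by continuity. Splitting $S$ in place of $U$ gives convexity in $\tau$. ∎

### D. Proof of Lemma 3

Let $t=\tau/(1-\tau)$, so that

$$\tfrac1nI(S;S_\tau|U_q)\to\tfrac12\log(1+t)-J(\tau,q). \tag{10}$$

For (a), generate $S_\tau$ with fresh noise. By (F1) and the chain rule,

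$$\tfrac t2\,\mathrm{mmse}(S|U_q,\Theta)\ge I(S;S_\tau|U_q,\Theta)\ge I(S;S_\tau|U_q)-I(\Theta;S|U_q).$$

Divide by $nt/2$, use (10), and let $\tau\downarrow0$.

For (b), (F1) gives $\frac t2\mathrm{mmse}(S|U_q,S_\tau)\le I(S;S_\tau|U_q)$. Now use (10), $\log(1+t)\le t$, and $2J(\tau,q)/t\ge(1-\tau)R(q)$. ∎

The same proof applies with $V_{\mathcal I}$ in place of $U_q$, where $q=|\mathcal I|/k$.

By (a), (b) and a diagonal argument, there is a sequence $\tau_n\to0$ such that

$$\tfrac1n\mathbb E\|\mathbb E[S|U_q,S_{\tau_n}]\|^2\to R(q) \tag{11}$$

for all $q$ in any prescribed countable subset of $[0,1)$.

## Appendix B: Proof of Theorem 1

Let $\Theta=S_{\tau_n}$ satisfy (11) for all rational $q$. Then $I(\Theta;S)=o(n)$. For $\mathcal I\subsetneq[k]$, put $M_{\mathcal I}\triangleq\mathbb E[S|V_{\mathcal I},\Theta]$, so that $\frac1n\mathbb E\|M_{\mathcal I}\|^2\to R(|\mathcal I|/k)$.

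We claim that, for $\mathcal I,\mathcal L\subsetneq[k]$ and $\mathcal K=\mathcal I\cap\mathcal L$,

$$\tfrac1n\mathbb E\langle M_{\mathcal I},M_{\mathcal L}\rangle\to R(|\mathcal K|/k). \tag{12}$$

Draw $V'$ from the conditional law of $V_{\mathcal L\setminus\mathcal I}$ given $(V_{\mathcal I},\Theta)$, conditionally independently of everything else. By (9),

$$I(V';V_{\mathcal I},\Theta)=I(V_{\mathcal L\setminus\mathcal I};V_{\mathcal I},\Theta)\le I(V_{\mathcal L\setminus\mathcal I};V_{\mathcal I})+I(\Theta;S)=o(n).$$

It follows that

$$I(\Theta,V';S|V_{\mathcal K})\le I(\Theta;S)+I(V';V_{\mathcal I},\Theta)=o(n). \tag{13}$$

Next,

$$\begin{aligned}
\mathbb E\|\mathbb E[M_{\mathcal I}|V_{\mathcal L},\Theta]\|^2
&=\mathbb E\|\mathbb E[M_{\mathcal I}|V_{\mathcal K},V',\Theta]\|^2\\
&=\mathbb E\|\mathbb E[S|V_{\mathcal K},V',\Theta]\|^2\\
&\le\mathbb E\|M_{\mathcal K}\|^2+o(n),
\end{aligned}$$

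where

- the first line holds because $(V_{\mathcal I},\Theta,V')$ and $(V_{\mathcal I},\Theta,V_{\mathcal L\setminus\mathcal I})$ have the same law;
- the second holds because $\mathbb E[S|V_{\mathcal I},\Theta,V']=M_{\mathcal I}$;
- the third follows from (13) and Lemma 3(a).

The conditional expectation of $\mathbb E[M_{\mathcal I}|V_{\mathcal L},\Theta]$ given $(V_{\mathcal K},\Theta)$ is $M_{\mathcal K}$. By Pythagoras' theorem, these two vectors are at mean squared distance $o(n)$. Therefore

$$\mathbb E\langle M_{\mathcal I},M_{\mathcal L}\rangle=\mathbb E\langle M_{\mathcal K},M_{\mathcal L}\rangle+o(n)=\mathbb E\|M_{\mathcal K}\|^2+o(n),$$

which is (12).

For $j<k$, (12) gives

$$0\le\lim\tfrac1n\mathbb E\Big\|\sum_{\mathcal I\subseteq[j]}(-1)^{|\mathcal I|}M_{\mathcal I}\Big\|^2=\sum_{\mathcal I,\mathcal L\subseteq[j]}(-1)^{|\mathcal I|+|\mathcal L|}R\Big(\frac{|\mathcal I\cap\mathcal L|}k\Big)=\sum_{i=0}^j(-1)^{j-i}\binom jiR\Big(\frac ik\Big).$$

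For the last step, fix the intersection. Each index outside it lies in $\mathcal I$ only, in $\mathcal L$ only, or in neither, and so contributes the factor $-1-1+1=-1$.

The theorem now follows from (F3) and $R(0)=0$. ∎

## Appendix C: Proof of Theorem 2

### A. Gaussian Proxies

Fix a smooth probability density $\chi$ with compact support in $(1,2)^2$. For small $\epsilon>0$, draw $(t/\epsilon,s/\epsilon)$ from $\chi$ independently of everything else, and let

$$\Theta\triangleq\big(t,\ s,\ \sqrt t\,S+Z_1,\ \sqrt s\,U+Z_2\big).$$

Write $a\approx a'$ if $\lim_{\epsilon\to0}\limsup_n|a-a'|/n=0$, and use $\lesssim$ for the one-sided version. Call a random vector *negligible* if its second moment is $\approx0$. All vectors below have second moment $O(n)$. Negligible changes therefore alter their expected inner products by $\approx0$.

We have $I(\Theta;S,U)\le\epsilon(n+m)\approx0$. Together with Lemma 1, this gives

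$$\mathrm{KL}(P_{S|\Theta}\|\mathcal N_n)\approx0,\qquad\mathrm{KL}(P_{U|\Theta}\|\mathcal N_m)\approx0,\qquad\mathrm{KL}\big(P_{S|U,\Theta}\|\mathcal N(f,DI)\big)\approx0 .$$

Apply (F2) conditionally to each of these, with independent auxiliary randomness. We obtain standard Gaussian vectors $\tilde S,\tilde U,\tilde W$ such that:

- $\tilde S$ is independent of $\Theta$, and so is $\tilde U$;
- $\tilde W$ is independent of $(U,\tilde U,\Theta)$;
- $S-\tilde S$, $U-\tilde U$ and $S-f-\sqrt D\,\tilde W$ are negligible.

In particular, $\mathbb E[S|\Theta]$ and $\mathbb E[U|\Theta]$ are negligible.

Let $\Sigma_S$, $\Sigma_U$ and $C$ be the conditional covariances and the $n\times m$ conditional cross-covariance of $(S,U)$ given $\Theta$. For any $\Theta$-measurable $n\times m$ matrix $A$ whose operator norm is bounded by a constant,

$$\mathbb E\|AU\|^2\approx\mathbb E\|A\|_F^2,\qquad\mathbb E\|A^{\mathsf T}f\|^2\approx\kappa\,\mathbb E\|A\|_F^2,\qquad\mathbb E\langle f,AU\rangle\approx\mathbb E\langle A,C\rangle. \tag{14}$$

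The first relation follows by replacing $U$ with $\tilde U$. The second follows by comparing $A^{\mathsf T}\tilde S$ with $A^{\mathsf T}(f+\sqrt D\tilde W)$. For the third, both sides are $\approx\mathbb E\langle S,AU\rangle$.

### B. Identifying the Linear Coefficient

By Lemma 2, $J(\tau,q)/(\tau q)$ is nondecreasing in each variable. Its limit at the origin is therefore its infimum, which is $\inf_qR(q)/(2q)=w_1/2$.

For deterministic $(t,s)$, let $F_n(t,s)\triangleq\frac1nI(S,U;\sqrt tS+Z_1,\sqrt sU+Z_2)$. The two observations are conditionally independent given $(S,U)$. Using (3) and $\mathbb E\|U\|^2=m+o(n)$,

$$\begin{aligned}
F_n(t,s)&\to\tfrac12\log(1+t)+\tfrac b2\log(1+s)-J\Big(\tfrac t{1+t},\tfrac s{1+s}\Big)\\
&=\frac{t+bs}2-\frac{t^2+bs^2+2w_1ts}4+o(t^2+s^2).
\end{aligned}$$

Average the first and second derivatives of $F_n$ over the law of $(t,s)$, and integrate by parts to move the derivatives onto $\chi$. As $n\to\infty$ and then $\epsilon\to0$, these averages converge to the derivatives of the displayed quadratic at the origin. By (F1),

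$$\mathbb E\operatorname{tr}\Sigma_S\approx\mathbb E\|\Sigma_S\|_F^2\approx n,\qquad\mathbb E\operatorname{tr}\Sigma_U\approx\mathbb E\|\Sigma_U\|_F^2\approx m,$$

$$\mathbb E\|C\|_F^2\approx w_1n. \tag{15}$$

Consequently,

$$\mathbb E\|\Sigma_S-I\|_F^2+\mathbb E\|\Sigma_U-I\|_F^2\approx0. \tag{16}$$

### C. Removing the Large Singular Values

Let $C=\sum_i\beta_ix_iy_i^{\mathsf T}$ be a singular value decomposition, and put

$$B\triangleq\sum_i\min(\beta_i,\sqrt\kappa)\,x_iy_i^{\mathsf T}.$$

We show that $\mathbb E\|C-B\|_F^2\approx0$ by treating the outliers and the bulk separately.

The joint covariance is positive semidefinite, so $\beta_i\le\frac12(x_i^{\mathsf T}\Sigma_Sx_i+y_i^{\mathsf T}\Sigma_Uy_i)$. By (16),

$$\mathbb E\sum_i(\beta_i-1)_+^2\le\tfrac12\mathbb E\|\Sigma_S-I\|_F^2+\tfrac12\mathbb E\|\Sigma_U-I\|_F^2\approx0 .$$

Next, let $A=\sum_{i:\beta_i>\sqrt\kappa}x_iy_i^{\mathsf T}$, a partial isometry. By (14) and the Cauchy–Schwarz inequality,

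$$\mathbb E\langle A,C\rangle\approx\mathbb E\langle A^{\mathsf T}f,A^{\mathsf T}AU\rangle\lesssim\sqrt\kappa\,\mathbb E\|A\|_F^2 .$$

That is, $\mathbb E\sum_i(\beta_i-\sqrt\kappa)_+\approx0$. The claim follows from

$$(\beta-\sqrt\kappa)_+^2\le2(\beta-1)_+^2+2(\beta-\sqrt\kappa)_+ .$$

Define $\Delta\triangleq U-B^{\mathsf T}f/\kappa$. By (14) and (15),

$$\mathbb E\|\Delta\|^2\approx m-\tfrac1\kappa\mathbb E\big[2\langle B,C\rangle-\|B\|_F^2\big]=m-\tfrac1\kappa\mathbb E\big[\|C\|_F^2-\|C-B\|_F^2\big]\approx\frac{n\zeta}\kappa. \tag{17}$$

In particular, $\zeta\ge0$.

### D. A Comparison of Regressions

**Lemma 4.** *Suppose that, given $\Theta$, the pair $(H,V_0')$ is centered jointly Gaussian with $H$ standard. Let $V_0$ be any square-integrable vector on the same probability space, and let $V=V_0+\sigma N$ with $N$ fresh noise. Then there is a $\Theta$-measurable matrix $L$ with $\|L\|\le1/\sigma$ such that*

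$$\mathbb E\|\mathbb E[H|V,\Theta]-LV\|^2\le\sigma^{-2}\,\mathbb E\|V_0-V_0'\|^2 .$$

*Proof.* Let $V'=V_0'+\sigma N$. Given $(V',\Theta)$, the vector $H$ has law $\mathcal N(LV',\Gamma)$ with $\Gamma\preceq I$. Moreover, $\sigma^2LL^{\mathsf T}\preceq L\operatorname{Cov}(V'|\Theta)L^{\mathsf T}\preceq I$.

Conditioning on everything except $N$ and using convexity,

$$\mathrm{KL}(P_{H,V,\Theta}\|P_{H,V',\Theta})\le\frac{\mathbb E\|V_0-V_0'\|^2}{2\sigma^2}.$$

By the chain rule, the left side is at least $\mathrm{KL}(P_{H|V,\Theta}\|\mathcal N(LV,\Gamma))$. By the Donsker–Varadhan formula with linear test functions, this is at least $\frac12\mathbb E\|\mathbb E[H|V,\Theta]-LV\|^2$. ∎

### E. Completing the Proof

Fix $0<q<\kappa$, and let $\sigma^2\triangleq1/q-1/\kappa$. Given all previous variables, let $N_1$ be centered Gaussian with covariance $\frac D\kappa(I-B^{\mathsf T}B/\kappa)\succeq0$. Define

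$$V\triangleq U+\frac{\sqrt D}\kappa B^{\mathsf T}\tilde W+N_1+\sigma N .$$

Given $(U,\Theta)$, the vector $V-U$ is centered Gaussian with covariance $(D/\kappa+\sigma^2)I=(1/q-1)I$. Thus $(U,\Theta,\sqrt q\,V)$ has the same law as $(U,\Theta,U_q)$.

Let $M\triangleq\mathbb E[f|V,\Theta]$. Since $\Theta$ contains a copy of $S$ at SNR at least $\epsilon$, Lemma 3(b) gives

$$nR(q)\lesssim\mathbb E\|\mathbb E[S|U_q,\Theta]\|^2\approx\mathbb E\|\mathbb E[f|U_q,\Theta]\|^2=\mathbb E\|M\|^2. \tag{18}$$

The middle step holds because $S-f-\sqrt D\tilde W$ is negligible and $\tilde W$ is independent of $(U_q,\Theta)$.

Apply Lemma 4 twice, with $V_0=V-\sigma N$.

- Take $H=\tilde S$ and $V_0'=B^{\mathsf T}\tilde S/\kappa+N_1$. Then $V_0-V_0'=\Delta+B^{\mathsf T}(f+\sqrt D\tilde W-\tilde S)/\kappa$, which differs negligibly from $\Delta$.
- Take $H=\tilde W$ and $V_0'=\tilde U+\sqrt D\,B^{\mathsf T}\tilde W/\kappa+N_1$. Then $V_0-V_0'=U-\tilde U$, which is negligible.

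Since $f$ differs negligibly from $\tilde S-\sqrt D\tilde W$, we obtain a $\Theta$-measurable $L$ with $\|L\|\le2/\sigma$ such that, by (17),

$$\mathbb E\|M-LV\|^2\lesssim\frac{n\zeta}{\kappa\sigma^2}=\frac{nq\zeta}{\kappa-q}.$$

By (14), $\mathbb E\langle M,LV\rangle=\mathbb E\langle f,LU\rangle\approx\mathbb E\langle L,C\rangle$ and $\mathbb E\|LV\|^2\approx\mathbb E\|L\|_F^2/q$. Also, $2\langle L,C\rangle-\|L\|_F^2/q\le q\|C\|_F^2$. Hence, by (15),

$$\mathbb E\|M\|^2=\mathbb E\|M-LV\|^2+2\,\mathbb E\langle M,LV\rangle-\mathbb E\|LV\|^2\lesssim\frac{nq\zeta}{\kappa-q}+nqw_1 .$$

Together with (18), this is (6). ∎

## Appendix D: Achievability Proofs

By a diagonal argument, a limit of achievable triples (bandwidth ratio, weak distortion, strong distortion) is achievable. We use this fact below.

### A. Proof of Theorem 5

Replace $D$ in (8) by a slightly larger $D'$, changing $\kappa$ and $v$ accordingly. This leaves $\bar X$ unchanged and perturbs $\bar S$ continuously in $L^2$. So it suffices to treat $D'>D$ and then let $D'\downarrow D$.

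Let $T=(X_{\rm d},G)$ and $\bar Y=\sqrt{\gamma_2}\bar X+Z$. Both $\bar S$ and $\bar X$ are standard Gaussian, and $\bar X$ is a function of $(T,\bar S)$. Direct computation gives

$$I(T;\bar S)=\tfrac k2\log\tfrac1{D'}-\tfrac\ell2\log(1+\gamma_2p)<\tfrac\ell2\log\frac{1+\gamma_2}{1+\gamma_2p}=I(T;\bar Y),$$

$$\mathrm{mmse}(\bar S|T,\bar Y)=\ell\,\frac v{1+\gamma_2p}+(k-\ell)D'=kD'.$$

Draw an i.i.d. codebook of $T$-sequences of length $N$, at a rate strictly between the two mutual informations. Consider an ideal experiment in which a uniformly chosen codeword generates the source through $P_{\bar S|T}$, and the channel input is computed letter by letter.

Averaged over the codebook, the letters of this experiment are i.i.d. By Shannon's random coding bound, the strong receiver finds the codeword with probability tending to one. It then uses the letterwise conditional mean given $(T,\bar Y)$. The weak receiver uses the letterwise conditional mean given its own output. By the law of large numbers, the power and the two distortions converge in probability to their single-letter values.

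The actual encoder draws the codeword from its ideal posterior given the source. By (F5), the actual and ideal experiments are close in total variation. The same convergences therefore hold in the actual experiment, for some fixed sequence of codebooks.

Finally, fix $\delta>0$. Transmit zero whenever the input energy exceeds $(1+\delta)\ell N$, and append $\lceil\delta\ell N\rceil$ idle channel uses. The power constraint then holds. Project the estimates onto the ball of radius $2\sqrt n$. Since $\|S\|^2/n$ is uniformly integrable, events of vanishing probability contribute vanishing distortion. Let $\delta\downarrow0$. ∎

### B. Proof of Corollary 1

We take $b=\ell/k$. The bounds obtained are continuous in $b$, so they extend to irrational $b$.

*Part (a).* Choose $p=\kappa/(\gamma_2(\lambda-\kappa))$. Then $1-p=\omega/q_2$ and $1-v=\kappa\omega$, so the choice is admissible. Moreover,

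$$\sqrt{(1-p)(1-v)}=\omega\sqrt{\kappa/q_2},\qquad\sqrt{pv}=(1-\omega)\sqrt{\kappa/q_2}. \tag{19}$$

The weak receiver's normalized output is the standard Gaussian vector

$$\hat Y=\sqrt{\rho\omega}\,X_{\rm d}+\sqrt{q_1p}\,W'+\sqrt{1-q_1}\,Z .$$

Take $G'=X_{\rm d}$, and take $G''$ independent of it. By (19), $\mathbb E[\bar S_i\hat Y_i]=\sqrt{\kappa\rho}$ for $i\le\ell$. Each channel use thus explains variance $\kappa\rho$, which proves (a).

*Part (b).* Consider the planar Nosé–Hoover flow [26]

$$\dot x=-xy,\qquad\dot y=x^2-1 .$$

It exists for all time, since $\frac{d}{du}(x_u^2+y_u^2)=-2y_u$. It preserves $\mathcal N_2$, since the product of the Gaussian density and the vector field has zero divergence.

Start the flow from $(x_0,y_0)\sim\mathcal N_2$, and let $h(x)=(x^2-1)/\sqrt2$. By stationarity and the Cauchy–Schwarz inequality,

$$1-\mathbb E[x_\epsilon x_0]=\tfrac12\mathbb E(x_\epsilon-x_0)^2\le\tfrac{\epsilon^2}2\,\mathbb E[x_0^2y_0^2]=\tfrac{\epsilon^2}2 .$$

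By continuity of $u\mapsto x_u^2$ in $L^2$,

$$\mathbb E[y_\epsilon h(x_0)]=\int_0^\epsilon\mathbb E[(x_u^2-1)h(x_0)]\,du=\sqrt2\,\epsilon+o(\epsilon).$$

Keep $p$ as in (a). For each $i\le\min(\ell,k-\ell)$, independently, let $(X_{{\rm d},i},G'_i,G''_i)=(x_0,x_\epsilon,y_\epsilon)$. Leave the other coordinates as in (a).

By (19) and the identity $\mathbb E[h(\hat Y_i)|X_{\rm d},G]=\rho\omega\,h(X_{{\rm d},i})$,

$$\mathbb E[\bar S_i\hat Y_i]\ge\sqrt{\kappa\rho}\,\big(1-\omega\epsilon^2/2\big),\qquad\mathbb E[\bar S_{\ell+i}\,h(\hat Y_i)]=\sqrt{2\kappa}\,\rho\omega\,\epsilon+o(\epsilon).$$

Both $\hat Y_i$ and $h(\hat Y_i)$ have unit variance. Channel use $i$ therefore explains variance at least

$$\kappa\rho\big[1+\omega\epsilon^2(2\omega\rho-1)+o(\epsilon^2)\big].$$

If $2\omega\rho>1$, this exceeds $\kappa\rho$ for small $\epsilon$. The gain occurs on $\min(b,1-b)$ channel uses per source sample, which proves (b).

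*Part (c).* Fix an integer $k_0>1/b$ and a Borel map $\psi:\mathbb R\to\mathbb R^{k_0}$ carrying $\mathcal N_1$ to $\mathcal N_{k_0}$. Such a map is obtained by de-interleaving the binary digits of the Gaussian distribution function.

Take $p=0$, and let $G$ consist of $k$ of the coordinates of $(\psi(X_{{\rm d},i}))_{i\le\ell}$. Theorem 5 gives $D^\star\le D+e_b(\gamma_1)$, where

$$e_b(\gamma)\triangleq\mathrm{mmse}\big(\psi(\xi)\,\big|\,\sqrt\gamma\,\xi+Z\big),\qquad\xi\sim\mathcal N_1 .$$

Martingale convergence gives $e_b(\gamma)\to0$ as $\gamma\to\infty$. The same $k_0$ serves all rational ratios near $b$. ∎

## Appendix E: Proof of Theorem 3

Let $\mathcal R$ be the set of all profiles of optimal code sequences. It depends only on $(b,\gamma_2)$. We claim that

$$1-D^\star=\sup_{R\in\mathcal R}R(\rho). \tag{20}$$

The inequality $\le$ follows from (5).

For the reverse inequality, fix $R\in\mathcal R$, and let $\Theta=S_{\tau_n}$ satisfy (11) at $q=\rho$. Apply (F4), taking $\Omega$ independent of the encoder and the channel. Then $H(\Theta|\Omega)=o(n)$, and conditioning on $\Omega$ does not increase the MMSE.

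By Markov's inequality, the entropy of $\Theta$ given the value of $\Omega$ is $o(n)$ on a set of values whose probability tends to one. Within this set, some value gives an MMSE of at most $n(1-R(\rho))+o(n)$. Fix that value.

Now $\Theta$ is a function of $S$ with entropy $o(n)$. With probability tending to one, it lies in a set of size $e^{o(n)}$. It can therefore be sent reliably to the weak receiver in $o(n)$ additional channel uses. Projecting the estimate as in Appendix D makes the cost of errors vanish. The extended code sequence has the same ratio $b$, is still optimal, and gives the weak receiver distortion at most $1-R(\rho)+o(1)$. This proves (20).

By Theorem 1, each $R(\rho)/\rho$ is continuous and nondecreasing on $(0,1)$. By (20), $(1-D^\star)/\rho$ is therefore lower semicontinuous and nondecreasing in $\rho$. By Corollary 1(a), it is at least $b\kappa$.

The set on which it equals $b\kappa$ thus has the form $(0,\rho_c]\cap(0,1)$ with $\rho_c\le1$. Theorem 4 gives $\rho_c\ge\kappa^2/4$, and Corollary 1(b) gives $\rho_c\le1/(2\omega)$. ∎
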